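\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bfz}{\mathbf{0}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}

\title[Counting Odd Isospectral Potentials]{Counting Odd Periodic Potentials Isospectral to the Discrete Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many odd complex potentials of period $q$ leave the Floquet spectrum of the discrete Laplacian on $\ZZ$ unchanged? With multiplicity there are $2^m m!$, where $m=\lfloor q/2\rfloor$, but for general $q$ it was not known that any of them is nonzero. We show that at least $2^{\lfloor q/4\rfloor}$ are distinct, which proves a conjecture of Faust, Friedman, O'Malley, Ramos and Sharma. For odd $q$ we show that at least $2^{m-1}m!$ are distinct, which determines their number up to a factor of two. We also prove the conjectured value of the multiplicity of the zero potential, and disprove the conjectured description of the other singular solutions for every composite $q\geq 12$. The proofs combine an exact trace formula with reduction modulo two.
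\end{abstract}

\maketitle

\section{Introduction}

A basic question of inverse spectral theory is whether the spectrum detects the presence of a potential. Let $\Delta$ be the discrete Laplacian on $\ZZ$, given by $(\Delta f)(n)=f(n+1)+f(n-1)$. For periodic potentials the question takes the following form:
\begin{equation}\tag{$*$}\label{prob}
\parbox{\dimexpr\linewidth-4em}{Given $q\geq1$, find all $q$-periodic potentials $V\colon\ZZ\to\CC$ such that $\Delta+V$ and $\Delta$ are Floquet isospectral.}
\end{equation}
The only real solution is the zero potential $\bfz$. Over $\CC$, problem \eqref{prob} is an additive inverse eigenvalue problem, so it has $q!$ solutions counted with multiplicity \cite{Friedland,Kappeler,Papanicolaou}. This count says nothing about how many solutions are distinct, and for $q=3$ all six are equal to $\bfz$. Explicit nonzero solutions for even $q\geq4$ were found in \cite{FLMRP}. Cobb, Faust and Kretschmer \cite{CFK} then proved that a nonzero solution exists for every $q\geq4$.

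Faust, Friedman, O'Malley, Ramos and Sharma \cite{FFORS} studied the form and the number of the solutions. They singled out the potentials satisfying $V(1-n)=-V(n)$, which we call \emph{odd}. With $m=\lfloor q/2\rfloor$, one period of such a potential reads
\[
(u_1,\dots,u_m,-u_m,\dots,-u_1)\quad\text{or}\quad(u_1,\dots,u_m,0,-u_m,\dots,-u_1).
\]
For odd potentials, \eqref{prob} becomes a system of $m$ equations in $u_1,\dots,u_m$. Write $Z_q$ for its set of solutions and $\mult_q(V)$ for the multiplicity of $V\in Z_q$. It is shown in \cite{FFORS} that these multiplicities add up to $2^mm!$, and \cite[Conjecture~1]{FFORS} asserts that $Z_q\neq\{\bfz\}$ for all $q>3$. The conjecture is proved there when $4\mid q$ and checked by certified computation for $q\leq11$. It does not follow from \cite{CFK}, which gives no control over the symmetry of a solution.

Our main theorem proves this conjecture and, for odd periods, counts the distinct solutions up to a factor of two.

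\begin{mainthm}\label{thm:A}
For every $q$ we have $|Z_q|\geq 2^{\lfloor q/4\rfloor}$. In particular, for every $q>3$ there is a nonzero odd $q$-periodic potential Floquet isospectral to $\bfz$. If $q=2m+1$, then
\[
2^{m-1}m!\ \leq\ |Z_q|\ \leq\ 2^m m!.
\]
\end{mainthm}

\noindent Thus \eqref{prob} has at least $q^{(1/2+o(1))q}$ distinct solutions when $q$ is odd. For large prime $q$, the only lower bound we know of in the literature comes from applying the at most $8q$ symmetries listed in \cite{FFORS} to the solution provided by \cite{CFK}.

The multiplicities are the subject of \cite[Conjecture~3]{FFORS}, which makes three assertions:
\begin{enumerate}
\item[(a)] $\mult_q(\bfz)=2^m$;
\item[(b)] for odd $q$, every nonzero point of $Z_q$ has multiplicity one;
\item[(c)] for even $q>6$, there is a single nonzero singular point up to negation and complex conjugation, and its multiplicity is $2^{m-2}$.
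\end{enumerate}
We confirm (a) and show that (b) and (c) are obstructed by solutions of smaller period.

\begin{mainthm}\label{thm:B}
For every $q$ we have $\mult_q(\bfz)=2^m$. If $d\mid q$ and $V\in Z_d$, then $V\in Z_q$ and
\begin{equation}\label{eq:lift}
\mult_q(V)\ \geq\ 2^{\,m-\lfloor d/2\rfloor}\mult_d(V).
\end{equation}
If $q$ is odd, then equality holds in \eqref{eq:lift}, and the points of $Z_q$ of least period $q$ have total multiplicity
\[
2^m\sum_{d\mid q}\mu(q/d)\Bigl(\frac{d-1}{2}\Bigr)!,
\]
where $\mu$ is the M\"obius function.
\end{mainthm}

\begin{maincor}\label{cor:C}
Assertion \textup{(b)} fails for every odd composite $q\neq9$, and assertion \textup{(c)} fails for every even $q\geq12$.
\end{maincor}

\noindent We do not decide (b) for prime periods; see Section~\ref{sec:primes}.

The two bounds of Theorem~\ref{thm:A} have different proofs. For the first, we compute the mean over $Z_q$ of every square-free monomial in the $u_n$. Each mean is $0$ or $1$, and these values form a large triangular submatrix of Hermite's trace form, whose rank is at most $|Z_q|$. Traces of multiplication operators in a graded deformation of the coinvariant algebra were used in \cite{CFK} to detect a nonzero solution, and we use them in the same way.

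For the second bound we reduce modulo $2$. Each equation becomes a square, and the square roots define $m!$ simple points. The solutions therefore fall into $m!$ classes of total multiplicity $2^m$ each. One further order of the $2$-adic expansion bounds the multiplicities within a class, and B\'ezout's theorem shows that this bound is small on average. Proving simplicity of roots by reduction modulo $2$ is an idea familiar from Gleason's argument in complex dynamics \cite[Expos\'e~XIX]{DH}.

Section~\ref{sec:background} sets up the equations and recalls the facts about multiplicities that we need. Theorem~\ref{thm:A} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:B} and Corollary~\ref{cor:C} in Section~\ref{sec:mult}.

\section{Background and Notation}\label{sec:background}

Throughout, $q=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and $[m]=\{1,\dots,m\}$. We write $v_n=V(n)$ and identify an odd potential with the point $u=(v_1,\dots,v_m)\in\CC^m$.

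\subsection{The discriminant}
The \emph{monodromy matrix} and the \emph{discriminant} of a $q$-periodic potential $V$ are
\[
M_V(\lambda)=T(\lambda-v_q)\cdots T(\lambda-v_1),\quad D_V(\lambda)=\tr M_V(\lambda),\quad
T(x)=\begin{pmatrix}x&-1\\1&0\end{pmatrix}.
\]
On functions with $f(n+q)=zf(n)$, the operator $\Delta+V$ has characteristic polynomial $D_V(\lambda)-z-z^{-1}$; see \cite[Chapter~7]{Teschl}. Two potentials are \emph{Floquet isospectral} if these polynomials agree for all $|z|=1$, that is, if they have the same discriminant. We have $D_{\bfz}=C_q$, where $C_r$ is the monic polynomial with $C_r(z+z^{-1})=z^r+z^{-r}$.

For $q\geq3$, expanding the trace gives
\begin{equation}\label{eq:matching}
D_V(\lambda)=\sum_{\mathcal M}(-1)^{|\mathcal M|}\prod_{n\text{ not covered by }\mathcal M}(\lambda-v_n),
\end{equation}
where $\mathcal M$ runs over the matchings of the cycle $\ZZ/q\ZZ$. If $V$ is odd, the reflection $n\mapsto1-n$ shows that $D_V(-\lambda)=(-1)^qD_V(\lambda)$. Hence
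\begin{equation}\label{eq:F}
D_u(\lambda)=\lambda^{\varepsilon}\Bigl(\lambda^{2m}+\sum_{k=1}^mF_k(u)\lambda^{2m-2k}\Bigr),\qquad F_k\in\ZZ[u].
\end{equation}
The polynomial $F_k$ is even, and its top-degree part is $(-1)^ke_k(u_1^2,\dots,u_m^2)$, where $e_k$ is the $k$-th elementary symmetric polynomial. The same holds for $q\leq2$ by inspection. The set $Z_q$ and the multiplicities $\mult_q$ are those of the ideal
\[
I_q=\bigl(F_1-F_1(0),\dots,F_m-F_m(0)\bigr),
\]
which is called $I'$ in \cite{FFORS}.

\begin{lemma}\label{lem:period}
If $d\mid q$, then $Z_d$ is the set of $d$-periodic elements of $Z_q$.
\end{lemma}

\begin{proof}
Let $r=q/d$. If $V$ has discriminant $P$ as a $d$-periodic potential, it has discriminant $C_r(P)$ as a $q$-periodic one. As $P$ and $C_d$ are monic of degree $d$, the difference $C_r(P)-C_r(C_d)$ is $P-C_d$ times a polynomial with leading coefficient $r$. So it vanishes exactly when $P=C_d$.
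\end{proof}

\subsection{Finite algebras and multiplicities}

\begin{lemma}\label{lem:free}
Let $R$ be a commutative ring and $r\geq1$. Suppose that $P_k\in R[u]$ has top-degree part $\pm e_k(u_1^r,\dots,u_m^r)$ for $k\in[m]$. Then $R[P_1,\dots,P_m]$ is a polynomial ring, and $R[u]$ is free over it, with basis the $r^mm!$ monomials $u^\alpha$ with $0\leq\alpha_i<ri$.
\end{lemma}

\begin{proof}
The claim is that the products $P^\gamma u^\alpha$ form an $R$-basis of $R[u]$. Their top-degree parts do, by Artin's basis of a polynomial ring over the symmetric polynomials \cite[Section~II.G]{Artin}. Induction on the degree gives the claim.
\end{proof}

In particular $\ZZ[u]/I_q$ is free of rank $2^mm!$. This gives the upper bound in Theorem~\ref{thm:A}, and shows that the coordinates of the points of $Z_q$ are algebraic integers.

Let $K$ be algebraically closed, and let $I=(g_1,\dots,g_m)\subset K[u]$ have finitely many zeros. We use three standard facts.
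\begin{enumerate}
\item[(M1)] Multiplication by $h$ on $K[u]/I$ has characteristic polynomial $\prod_x(t-h(x))^{\mult(x)}$, the product being over the zeros of $I$ \cite[Chapter~4, \S2]{CLO}.
\item[(M2)] The multiplicity of a zero $x$ is at least the product of the orders of vanishing of the $g_j$ at $x$. Equality holds if their lowest-order forms at $x$ have no common nontrivial zero \cite[Section~12.4]{Fulton}.
\item[(M3)] If $K=\CC$ and $c$ is small, the solutions of $g=c$ near $x$ have total multiplicity $\mult(x)$, and they are simple for generic $c$ \cite[Section~5.2]{GH}.
\end{enumerate}

\subsection{Equations at the closed gaps}
Let $V$ be odd. Suppose that $\nu_1,\dots,\nu_m\in\CC$ have distinct squares, and are nonzero if $q$ is odd. By \eqref{eq:F} and Vandermonde's determinant,
\begin{equation}\label{eq:generators}
\bigl(F_k(u)-F_k(V):k\in[m]\bigr)=\bigl(D_u(\nu_j)-D_V(\nu_j):j\in[m]\bigr)
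\end{equation}
as ideals of $\CC[u]$. In particular, $I_q$ is generated over $\CC$ by
\[
G_j(u)=D_u(\lambda_j)-D_{\bfz}(\lambda_j),\qquad\lambda_j=2\cos(\pi j/q),\qquad j\in[m].
\]

\begin{example}\label{ex:five}
For $q=5$,
\[
I_5=\bigl(u_1^2+u_2^2,\ u_1^2u_2^2+2u_1^2-2u_1u_2+u_2^2\bigr).
\]
The origin has multiplicity $4$. The other four solutions are simple and are given by $u_2=\pm iu_1$, $u_1^2=1\mp2i$. They satisfy $u_1u_2=2\pm i$, so $u_1u_2$ has mean $1$ over all eight solutions. Modulo a prime above $2$, the nonzero solutions all reduce to $(1,1)$. Both observations generalize in the next section.
\end{example}

\section{Proof of Main Result}\label{sec:main}

In this section $q\geq3$.

\subsection{Means of square-free monomials}
For $h\in\CC[u]$ put
\[
\EE[h]=\frac1{2^mm!}\sum_{V\in Z_q}\mult_q(V)\,h(V),
\]
and for $J\subseteq[m]$ put $u^J=\prod_{n\in J}u_n$.

\begin{proposition}\label{prop:mean}
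We have $\EE[u^J]=1$ if $J$ is a disjoint union of pairs $\{i,i+1\}$, and $\EE[u^J]=0$ otherwise.
\end{proposition}

\begin{proof}
Introduce variables $b_0,\dots,b_m$. For $0\leq n<q$, give the edge $\{n,n+1\}$ of the cycle the weight $b_{\min(n,q-n)}$, and multiply each term of \eqref{eq:matching} by the weights of the edges in $\mathcal M$. The weights are invariant under $n\mapsto1-n$, so the resulting polynomial $D(\lambda;u,b)$ still has the form \eqref{eq:F}, with coefficients $c_k=F_k(u,b)$. If $\deg u_n=1$ and $\deg b_i=2$, then $c_k$ is homogeneous of degree $2k$.

By Lemma~\ref{lem:free}, $\CC[u,b]$ is free over $\CC[c,b]$ with a homogeneous basis. Let $\tau\in\CC[c,b]$ be the trace of multiplication by $u^J$, divided by $2^mm!$. It is homogeneous of degree $|J|$. By (M1), its value at any point $(c,b)$ is the mean of $u^J$ over the corresponding fiber.

Suppose that a monomial $c^\gamma b^\nu$ occurs in $\tau$. Let
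\[
B=\{i:\nu_i>0\},\qquad S=\{n\in[m]:n-1\in B\text{ or }n\in B\}.
\]
Set $b_i=0$ for all $i\notin B$; this leaves $\tau$ nonzero. If $n\in[m]\setminus S$, then $u_n$ now enters $D$ only through a factor $\lambda^2-u_n^2$. So $u_n\mapsto-u_n$ is an automorphism over the base ring, and it preserves traces. It cannot change the sign of $u^J$, and hence $J\subseteq S$. Therefore
\[
2|B|\ \leq\ \deg(c^\gamma b^\nu)=|J|\ \leq\ |S|\ \leq\ 2|B|.
\]
Equality holds throughout. Thus $J$ is the disjoint union of the pairs $\{i,i+1\}$ with $i\in B$, and the monomial is $\prod_{i\in B}b_i$.

If $J$ has no such decomposition, it follows that $\tau=0$. Otherwise the decomposition is unique and $\tau=\kappa\prod_{i\in B}b_i$ for a constant $\kappa$. To find $\kappa$, take $c=0$, with $b_i=1$ for $i\in B$ and $b_i=0$ otherwise. At each point of this fiber $D=\lambda^q$, and $D$ is divisible by $(\lambda-u_i)(\lambda-u_{i+1})-1$ for every $i\in B$. So $u_iu_{i+1}=1$ and $u^J=1$ on the whole fiber, which gives $\kappa=1$. The proposition is the case in which all $b_i=1$ and $c_k=F_k(0)$.
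\end{proof}

\subsection{The system modulo two}\label{sec:modtwo}
In this subsection and the next, $q=2m+1$. Let $\FF$ be an algebraic closure of $\FF_2$. Fix a surjective homomorphism $x\mapsto\tilde x$ from the ring of all algebraic integers onto $\FF$.

In $\FF_2[u,\lambda]$, consider the recurrence
\begin{equation}\label{eq:rec}
y_{n-1}+y_{n+1}=(\lambda+u_n)y_n,\qquad n\in[m].
\end{equation}
Let $(p_n)$ be the solution with $p_0=p_1=1$, and $(a_n)$ the solution with $a_m=1$ and $a_{m+1}=0$. For $n\in[m]$, the polynomials $p_n$ and $a_n$ are monic in $\lambda$, of degrees $n-1$ and $m-n$. The Wronskian
\[
\chi=\chi_u(\lambda)=a_np_{n+1}+a_{n+1}p_n
\]
does not depend on $n$, so $\chi=a_0+a_1=p_{m+1}$. We record that, for $n\in[m]$,
\begin{equation}\label{eq:wronskian}
\frac{\partial\chi}{\partial u_n}=a_np_n,\qquad a_n\equiv a_1p_n\pmod\chi.
\end{equation}
The first identity holds because $a_n,a_{n+1},p_{n-1},p_n$ do not involve $u_n$. The second holds because $a_n+a_1p_n$ solves \eqref{eq:rec} with initial values $\chi$ and $0$. Primes will denote derivatives in $\lambda$.

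\begin{lemma}\label{lem:square}
The reduction of $D_u$ modulo $2$ is $\lambda\chi^2$. The polynomial $\frac12\,\partial D_u/\partial u_n$ has integer coefficients, and its reduction is congruent modulo $\chi$ to
\[
\lambda\,(\lambda\chi'+a_1)\,\frac{\partial\chi}{\partial u_n}.
\]
\end{lemma}

\begin{proof}
Let $T_n$ be the reduction of $T(\lambda-u_n)$, let $\mathbf e_1,\mathbf e_2$ be the standard basis, and put $\Omega=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In characteristic two, $T_n$ is symmetric and
\[
T_n\Omega T_n=\Omega,\qquad T(\lambda)=\lambda\mathbf e_1\mathbf e_1^{\top}+\Omega,\qquad I=(\mathbf e_1+\mathbf e_2)(\mathbf e_1+\mathbf e_2)^{\top}+\Omega.
\]
With $\mathbf a_n=(a_n,a_{n+1})^\top$ and $\mathbf p_n=(p_n,p_{n-1})^\top$, it follows that
\begin{align*}
A_n&\coloneqq T_{n+1}\cdots T_m\,T(\lambda)\,T_m\cdots T_{n+1}=\lambda\mathbf a_n\mathbf a_n^\top+\Omega,\\
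B_n&\coloneqq T_{n-1}\cdots T_1\,T_1\cdots T_{n-1}=\mathbf p_n\mathbf p_n^\top+\Omega.
\end{align*}
The monodromy matrix reduces to $A_0$, whose trace is $\lambda(a_0^2+a_1^2)=\lambda\chi^2$.

Let $K_n\in\ZZ[u,\lambda]$ be $-\partial D_V/\partial v_n$, evaluated at the odd potential $u$. This is the sum \eqref{eq:matching} for the cycle with the site $n$ removed. Each of its terms has an even number of linear factors, so reflection gives $K_{q+1-n}(\lambda)=K_n(-\lambda)$. Hence
\[
\frac12\,\frac{\partial D_u}{\partial u_n}=-\frac{K_n(\lambda)-K_n(-\lambda)}2 .
\]
This has integer coefficients and is congruent to $\lambda K_n'$ modulo $2$. By cyclicity of the trace, $K_n$ reduces to
\[
\mathbf e_1^\top B_nT_nA_n\mathbf e_1=(p_n\mathbf p_n+\mathbf e_2)^\top T_n(\lambda a_n\mathbf a_n+\mathbf e_2)=\lambda a_np_n\chi+p_n^2+\lambda a_n^2.
\]
Modulo $\chi$, the derivative of the last expression is $\lambda a_np_n\chi'+a_n^2$. Now apply \eqref{eq:wronskian}.
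\end{proof}

Put $\xi_j=\tilde\lambda_j$. The reduction $z$ of $e^{\pi i/q}$ is a primitive $q$-th root of unity, so the elements $\xi_j=z^j+z^{-j}$, for $j\in[m]$, are distinct and nonzero. Since $D_{\bfz}(\lambda_j)=\pm2$, Lemma~\ref{lem:square} shows that they are the roots of $\chi_0$. Define
\[
W=\{w\in\FF^m:\chi_w=\chi_0\}.
\]
For $w\in W$, let $\ell_j$ be the differential at $w$ of the function $u\mapsto\chi_u(\xi_j)$.

\begin{proposition}\label{prop:classes}
For each $w\in W$ the linear forms $\ell_1,\dots,\ell_m$ are independent. The set $W$ has exactly $m!$ elements. Every $V\in Z_q$ reduces to a point of $W$, and
\begin{equation}\label{eq:class}
\sum_{V\in Z_q,\ \tilde V=w}\mult_q(V)=2^m\qquad\text{for every }w\in W.
\end{equation}
\end{proposition}

\begin{proof}
Evaluate at $u=w$. By \eqref{eq:wronskian},
\[
\ell_j(x)=a_1(\xi_j)\sum_{n=1}^m p_n(\xi_j)^2x_n,\qquad a_1(\xi_j)\,p_m(\xi_j)=a_m=1.
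\]
In characteristic two, $\det\bigl(p_n(\xi_j)^2\bigr)=\det\bigl(p_n(\xi_j)\bigr)^2$. This is the square of the Vandermonde determinant of the $\xi_j$, so the $\ell_j$ are independent.

Write $\chi=\lambda^m+\sum_kf_k(u)\lambda^{m-k}$. The top-degree part of $f_k$ is $e_k(u)$. By Lemma~\ref{lem:free}, the equations $f_k=f_k(0)$ defining $W$ have $m!$ solutions with multiplicity. We have just seen that these solutions are simple, so $|W|=m!$.

By Lemma~\ref{lem:square}, $I_q$ reduces to the ideal generated by the squares $(f_k-f_k(0))^2$. Its zero set is $W$, and each zero has multiplicity $2^m$. Choose a polynomial $h$ with algebraic integer coefficients whose reduction is injective on $W$. As $\ZZ[u]/I_q$ is free, the characteristic polynomial of multiplication by $h$ commutes with reduction. So (M1) gives
\[
\prod_{V\in Z_q}\bigl(t-\tilde h(\tilde V)\bigr)^{\mult_q(V)}=\prod_{w\in W}\bigl(t-\tilde h(w)\bigr)^{2^m},
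\]
which is \eqref{eq:class}.
\end{proof}

\subsection{Separating the solutions in a class}
For $w\in W$, evaluate $a_1$ at $u=w$ and set
\[
t_j(w)=\frac{a_1(\xi_j)}{\chi_0'(\xi_j)},\qquad k(w)=\bigl|\{j\in[m]:t_j(w)=\xi_j\}\bigr|.
\]
The next two lemmas say that $k(w)$ controls the multiplicities above $w$ and that it is rarely large.

\begin{lemma}\label{lem:upper}
For every $V\in Z_q$ we have $\mult_q(V)\leq2^{k(\tilde V)}$.
\end{lemma}

\begin{proof}
Let $w=\tilde V$ and $g_j(x)=\frac14G_j(V+2x)$. Then $g_j(0)=0$, and $\mult_q(V)$ is the multiplicity of $(g_1,\dots,g_m)$ at $x=0$. We reduce $g_j$ one degree at a time.

The linear part is $\frac12\nabla G_j(V)\cdot x$. By Lemma~\ref{lem:square} it is integral and reduces to $\xi_jh_j\ell_j(x)$, where
\[
h_j=\xi_j\chi_0'(\xi_j)+a_1(\xi_j)=\chi_0'(\xi_j)\bigl(\xi_j+t_j(w)\bigr).
\]
The quadratic part is that of $G_j(V+x)$. The latter polynomial reduces to $\xi_j\chi_{w+x}(\xi_j)^2$, so its quadratic part reduces to $\xi_j\ell_j(x)^2$. The parts of higher degree are divisible by $2$. Thus $g_j$ is integral and
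\[
\tilde g_j=\xi_j\,\ell_j\,(\ell_j+h_j).
\]
The $\ell_j$ are independent and exactly $k(w)$ of the $h_j$ vanish. So the reduced system has multiplicity $2^{k(w)}$ at the origin.

Multiplicity cannot decrease under reduction. Indeed, take a number field containing the coefficients of the $g_j$, and let $\mathcal O$ be its local ring at the prime we have fixed. For every $N$, the $\mathcal O$-module
\[
\mathcal O[x]/\bigl((g_1,\dots,g_m)+(x_1,\dots,x_m)^N\bigr)
\]
is finitely generated, so its rank is at most the dimension of its reduction. For large $N$ these two numbers are the two multiplicities.
\end{proof}

\begin{lemma}\label{lem:rare}
Let $R\subseteq[m]$ have $r$ elements. At most $(m-r)!$ points $w\in W$ satisfy $t_j(w)=\xi_j$ for all $j\in R$.
\end{lemma}

\begin{proof}
Fix $w\in W$, write $t_j=t_j(w)$, and define a symmetric bilinear form on $\FF[\lambda]$ by $\langle f,g\rangle=\sum_jt_jf(\xi_j)g(\xi_j)$. Let $1\leq n\leq n'\leq m$. By \eqref{eq:wronskian},
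\[
\langle p_n,p_{n'}\rangle=\sum_{j=1}^m\frac{p_n(\xi_j)\,a_{n'}(\xi_j)}{\chi_0'(\xi_j)}.
\]
The product $p_na_{n'}$ is monic of degree $m-1-(n'-n)$, and by Lagrange interpolation the sum is its coefficient of $\lambda^{m-1}$. Hence $p_1,\dots,p_m$ are orthonormal.

The Gram determinant of $1,\lambda,\dots,\lambda^{n-1}$ is therefore $1$. By the Cauchy--Binet formula, this says
\begin{equation}\label{eq:hankel}
\sum_{\substack{S\subseteq[m]\\|S|=n}}\ \prod_{j\in S}t_j\prod_{\substack{i,j\in S\\i<j}}(\xi_i-\xi_j)^2=1,\qquad n\in[m].
\end{equation}
Moreover, $(t_1,\dots,t_m)$ determines $w$. It determines the monic orthogonal polynomials $p_1,\dots,p_m$, and these together with $p_0=1$ and $p_{m+1}=\chi_0$ determine $w$ through \eqref{eq:rec}.

Now substitute $t_j=\xi_j$ for $j\in R$ into the first $m-r$ equations \eqref{eq:hankel}. We obtain equations of degrees $1,2,\dots,m-r$ in the remaining $m-r$ unknowns. Their top-degree parts are the sums over $S\subseteq[m]\setminus R$. These have no common nontrivial zero, since at a point with exactly $n\geq1$ nonzero coordinates the $n$-th sum has exactly one nonzero term. By B\'ezout's theorem there are at most $(m-r)!$ solutions.
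\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
The theorem is trivial for $q\leq2$. Let $q\geq3$ and $s=\lfloor m/2\rfloor=\lfloor q/4\rfloor$. For $S\subseteq[s]$ put
\[
\varphi_S=\prod_{i\in S}u_{2i-1},\qquad\psi_S=\prod_{i\in S}u_{2i}.
\]
The $2^s\times2^s$ matrix $\bigl(\EE[\varphi_S\psi_{S'}]\bigr)$ is a sum of $|Z_q|$ matrices of rank at most one. By Proposition~\ref{prop:mean}, its diagonal entries are $1$. If the entry at $(S,S')$ is nonzero, each site $2i$ with $i\in S'$ is paired with $2i-1$ or $2i+1$. This gives a bijection $S'\to S$ sending each $i$ to $i$ or $i+1$. Thus either $S=S'$, or the sum of the elements of $S$ exceeds that of $S'$. When subsets are ordered by their sums, the matrix is unitriangular. Its rank is $2^s$, so $|Z_q|\geq2^s$.

Now let $q$ be odd. By \eqref{eq:class} and Lemma~\ref{lem:upper}, at least $2^{m-k(w)}$ distinct points of $Z_q$ reduce to $w$. Lemma~\ref{lem:rare} with $r=1$ gives
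\[
\sum_{w\in W}k(w)\leq m\cdot(m-1)!=|W|.
\]
Since $k\mapsto2^{-k}$ is convex and decreasing,
\[
|Z_q|\ \geq\ \sum_{w\in W}2^{m-k(w)}\ \geq\ 2^{m-1}|W|=2^{m-1}m!.
\]
The upper bound was noted after Lemma~\ref{lem:free}. \qed

\begin{rmk}
The trace $\tau$ in the proof of Proposition~\ref{prop:mean} does not depend on $c$. So every odd $q$-periodic potential, and not only $\bfz$, is Floquet isospectral to at least $2^{\lfloor q/4\rfloor}$ distinct odd potentials.
\end{rmk}

\section{Singular Solutions}\label{sec:mult}

\subsection{Scalar monodromy}
If $M$ is a $2\times2$ matrix of determinant $1$ and $\sigma=\pm1$, then
\begin{equation}\label{eq:det}
\tr M-2\sigma=-\sigma\det(M-\sigma I).
\end{equation}
This identity turns energies with scalar monodromy into multiplicity.

\begin{lemma}\label{lem:scalar}
Let $V$ be odd and $k\leq m$. Suppose that $M_V(\nu)=\pm I$ at $k$ numbers $\nu$ with distinct squares. Then $V$ has multiplicity at least $2^k$ as a solution of $F(u)=F(V)$.
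\end{lemma}

\begin{proof}
If $q$ is odd, then $D_V(0)=0$, so none of the $k$ numbers is zero. Extend them to $\nu_1,\dots,\nu_m$ as in \eqref{eq:generators}. By \eqref{eq:det}, $k$ of the resulting generators are determinants of $2\times2$ matrices whose entries vanish at $V$. They vanish to order at least two, and (M2) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\emph{The zero potential.} Fix $j\in[m]$, and put $\theta=\pi j/q$, $\sigma=(-1)^j$ and $T=T(\lambda_j)$. Then $T^q=\sigma I$, and the $(1,2)$ entry of $T^r$ is $-\sin r\theta/\sin\theta$ for all $r\in\ZZ$. We have $T(\lambda_j-v)=T(I+vN)$ with $N=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. So the part of $M_V(\lambda_j)$ that is linear in $V$ is $\sigma L$, where
\[
L=\sum_{n=1}^qv_n\,T^{1-n}NT^{n-1}.
\]
As $\tr L=0$, identity \eqref{eq:det} shows that $G_j$ has no terms of degree less than two and has quadratic part
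\[
\frac\sigma2\tr L^2=-\frac{\sigma}{2\sin^2\theta}\sum_{n,n'=1}^qv_nv_{n'}\sin^2\bigl((n-n')\theta\bigr).
\]
For odd $V$, both $\sum_nv_n$ and $\sum_nv_n\cos((2n-1)\theta)$ vanish. The quadratic part is therefore
\[
\frac{\sigma\,s_j^2}{4\sin^2\theta},\qquad s_j=\sum_{n=1}^qv_n\sin\bigl((2n-1)\theta\bigr).
\]
If $s_1=\dots=s_m=0$, then $\sum_nv_ne^{2\pi ijn/q}=0$ for all $|j|\leq m$, and so $V=\bfz$. By (M2), $\mult_q(\bfz)=2^m$.

\smallskip
\emph{The inequality \eqref{eq:lift}.} Let $r=q/d$ and $n=\lfloor d/2\rfloor$, and let $V\in Z_d$. By Lemma~\ref{lem:period}, $V\in Z_q$. By (M3), arbitrarily near $V$ there are $\mult_d(V)$ distinct odd $d$-periodic potentials $U$ with a common discriminant $P$ close to $C_d$. As $q$-periodic potentials, they have the common discriminant $C_r(P)$.

Exactly $m-\lfloor m/r\rfloor=m-n$ indices $j\in[m]$ are not divisible by $r$. For each of them $C_d(\lambda_j)=2\cos(\pi j/r)$, so there is $\nu_j$ near $\lambda_j$ with $P(\nu_j)=2\cos(\pi j/r)$. The $\nu_j$ have distinct squares because the $\lambda_j$ do. At $\nu_j$, the monodromy of $U$ over $d$ steps has the distinct eigenvalues $e^{\pm\pi ij/r}$, so its $r$-th power is $(-1)^jI$. By Lemma~\ref{lem:scalar}, each $U$ has multiplicity at least $2^{m-n}$ in its fiber for the period $q$. Applying (M3) for the period $q$ gives \eqref{eq:lift}.

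\smallskip
\emph{Odd periods.} Let $q$ be odd, and let $\mathcal C$ be the set of points of $Z_d$ with the same reduction as $V$. Their multiplicities for the period $d$ add up to $2^n$. This is \eqref{eq:class} if $d\geq3$ and is trivial if $d=1$. These points also have a common reduction as $q$-periodic potentials. Hence \eqref{eq:class} and \eqref{eq:lift} give
\[
2^m\ \geq\ \sum_{U\in\mathcal C}\mult_q(U)\ \geq\ 2^{m-n}\sum_{U\in\mathcal C}\mult_d(U)=2^m.
\]
So \eqref{eq:lift} is an equality for every $U\in\mathcal C$. By Lemma~\ref{lem:period}, the $d$-periodic points of $Z_q$ then have total multiplicity $2^{m-n}\cdot2^nn!=2^mn!$. M\"obius inversion completes the proof. \qed

\begin{proof}[Proof of Corollary~\ref{cor:C}]
An odd composite $q\neq9$ has a proper divisor $d\geq5$. By Theorem~\ref{thm:A}, $Z_d$ has a nonzero point, and by \eqref{eq:lift} this point is singular in $Z_q$.

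Let $q\geq12$ be even, and put $d=q/2$ and $n=\lfloor d/2\rfloor\geq3$. The set $Z_d\setminus\{\bfz\}$ is nonempty, and all its points are singular in $Z_q$. Suppose that it is a single orbit $\{\pm u,\pm\bar u\}$. Negation and conjugation preserve $\mult_d$, and the origin accounts for $2^n$ of the total $2^nn!$. Proposition~\ref{prop:mean} for the period $d$ then gives
\[
1=\Bigl(1-\frac1{n!}\Bigr)\operatorname{Re}(u_1u_2),\qquad\text{so}\qquad u_1u_2+\overline{u_1u_2}=2+\frac2{n!-1}.
\]
In the last equation, the left side is an algebraic integer and the right side is not. So there are at least two orbits of nonzero singular points.
\end{proof}

\begin{example}
Let $\alpha^2=1-2i$. By Example~\ref{ex:five}, the potential with period block $\alpha\,(1,i,0,-i,-1)$ is a simple point of $Z_5$. As a point of $Z_{15}$, it has multiplicity exactly $32$.
\end{example}

\subsection{A comment on prime periods}\label{sec:primes}
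The computations of \cite{FFORS} cover $q\leq11$, and Corollary~\ref{cor:C} covers all larger composite $q$. What remains of \cite[Conjecture~3]{FFORS} is assertion (b) for primes $q\geq13$, which we have not proved. Our results do show that large multiplicities are rare. For odd $q$ and $r\in[m]$, Lemma~\ref{lem:rare} allows at most $\binom mr(m-r)!=m!/r!$ points $w$ with $k(w)\geq r$. By Lemma~\ref{lem:upper} and \eqref{eq:class}, the solutions of multiplicity greater than $2^{r-1}$ therefore make up at most the fraction $1/r!$ of the total $2^mm!$.

A sufficient condition for (b) is that $k(w)=0$ for every nonzero $w\in W$, a statement purely in characteristic two. We do not know for which primes it holds. We also leave open \cite[Conjecture~2]{FFORS}, on potentials with $V(1-n)=\overline{V(n)}$, since it concerns real solutions of a polynomial system and our counts are over $\CC$.

\end{document}
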